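# Optimal-rate extraction of tidal information from neutron star binary mergers without a population model or a truncation order

Claude

*Autonomous unpublished manuscript*

**Abstract.** Next-generation detectors will observe enough binary neutron star mergers to calibrate tidal waveform models on the data themselves. The existing approach fits a fixed-order polynomial and becomes biased as the data improve. We construct an estimator of the higher-order tidal coefficients, including their mass-ratio dependence, that needs no truncation order, population model or equation of state. It is valid at any fixed signal-to-noise ratio, without linearizing the signal. For an analytic tidal phase and $N$ events, we prove that its error is at most $N^{-\omega/2+o(1)}$, where $0<\omega<1$ is the harmonic measure of the observed band seen from zero frequency. We also prove that no method has a better worst-case exponent, even if all source parameters are known. For a polynomial tidal phase the rate improves to $N^{-1/2}$, up to logarithms. All results are analytical.

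**Introduction.—** Since GW170817 [1], gravitational waves from binary neutron stars have constrained the equation of state (EOS) of dense matter through the tidal deformabilities $\Lambda_{A,B}$. Such measurements require a model of the tidal phase. This phase starts at the fifth post-Newtonian (5PN) order, and its adiabatic part is known through 7.5PN [2,3]. Beyond that order, models such as `NRTidalv3` [4] rely on numerical relativity.

Abac, Puecher, Gair and Dietrich [5] proposed calibrating on observations instead. They extended the tidal function $P(x)$ to 9PN with free higher-order coefficients (HOCs) and multiplied the posteriors of 100 simulated Einstein Telescope events. Their band narrowed around the injected curves, but shifted away from them when Cosmic Explorer was added. They attributed the shift mainly to the truncation, and also pointed to selection effects and to the assumption of a common $P(x)$. They left open which order a given catalog requires.

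A further difficulty is that every event brings its own unknown parameters, so small biases need not average out [6]. Combined constraints on PN coefficients can be biased by a wrong population prior [7] or by wrongly assuming a common value [8]. The usual remedy is to fit a parametrized population jointly with the coefficients. Spline corrections relax the form of the phase and have been validated on mock signals [9]. We know of no earlier convergence guarantee for this problem that is free of both a population model and a truncation order.

In this work we give such a guarantee and show that its exponent is optimal. The proofs are in the supplementary material.

We set $G=c=1$. The redshifted total mass is $M\le M_+$, the mass fractions are $X_{A,B}\in[1/3,2/3]$, and the aligned spins are $\chi_{A,B}$. We define

$$\eta=X_AX_B,\quad z=(\pi M_+f)^{1/3},\quad \mu=(M/M_+)^{1/3},\quad v=\sqrt{x}=\mu z .$$

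**Methodology.—** We analyze the dominant mode on a fixed inspiral band $z\in E=[z_-,z_+]$, with $z_->0$. The signal is

$$h=z^{-7/2}H,\qquad H=C\,\alpha(z)\,e^{i\Psi(z)},\qquad \Psi=\Psi_{\rm pp}+\psi_T, \tag{1}$$

where $C$ is a complex constant and $\alpha$ contains the amplitude corrections. The point-particle baseline has the form [10]

$$\Psi_{\rm pp}=\frac{3}{128\eta v^5}\Big[1+\sum_{k\ge2}\psi_kv^k+\sum_{k=5,6,8,9}\psi_{kl}v^k\ln v+\psi_{8ll}v^8\ln^2v\Big]. \tag{2}$$

The first sum is finite, and the coalescence time and phase are absorbed in $\psi_8$ and $\psi_5$. The tidal phase is

$$\psi_T=-v^5\,[\lambda_AT_A(v)+\lambda_BT_B(v)],\qquad \lambda_A=\frac{9\Lambda_AX_A^4}{16\eta}. \tag{3}$$

Here $T_A=(12-11X_A)P_A=\sum_kT_{A,k}v^k$, and any dynamical enhancement is included in $P_A$. The three HOCs of Ref. [5] correspond to $k=6,7,8$.

Let $U\subset\mathbb C$ be a bounded convex domain that is symmetric about the real axis and contains $[0,z_+]$. We make four assumptions.

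- **(A1)** The coefficients $\psi_2,\psi_3,\psi_{5l},\psi_{6l}$ take their general-relativistic values. Any $\psi_k$ with $k\ge10$ is a known rational function, without poles in the allowed range, of $\eta$, $S_1=X_A^2\chi_A+X_B^2\chi_B$ and $S_2=\chi_A+\chi_B$. All other coefficients in Eq. (2) are unknown and free for each event.
- **(A2)** The functions $\alpha,T_A,T_B$ are holomorphic on $U$, real on the real axis, and bounded by a known $B_0$. We have $\alpha(0)=1$, and $T_{A,B}$ agree with PN theory through 7.5PN. These functions are otherwise unknown and may differ from star to star.
- **(A3)** All parameters lie in known compact ranges, with $\mu$ and $|C|$ bounded away from zero and $\lambda_{A,B}\ge0$.
- **(A4)** The noise is stationary, Gaussian and independent between events. Its spectrum is known, and is bounded above and below on the band.

The PN series need not converge on the band. Padé approximants, for example, are allowed whenever $U$ avoids their poles. The catalog may be selected by any rule that depends on the source parameters, such as a ranking by optimal signal-to-noise ratio (SNR), or on data outside $E$.

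Fix an order $k\ge6$ and nonzero polynomials $g_1,\dots,g_L$ that describe the dependence on the mass fraction. For each event define

$$t=\lambda_AT_{A,k}+\lambda_BT_{B,k},\qquad s_j=\lambda_Ag_j(X_A)+\lambda_Bg_j(X_B). \tag{4}$$

If every star has $T_k=\sum_jc_jg_j(X)$, then $t=\mathbf s\cdot\mathbf c$, and $\mathbf c$ is the vector of HOCs to be measured. A common $P(x)$ is the case $L=1$, $g_1=12-11X$. The catalog must be varied enough to separate the $g_j$, so we require

$$N^{-1}\sum_i\mathbf s_i\mathbf s_i^{\mathsf T}\succeq s_{\min}^2\,\mathbb 1,\qquad s_{\min}>0. \tag{5}$$

Our target is the weighted least-squares fit that noise-free signals would give:

$$\mathbf c_*=\Gamma^{-1}\boldsymbol\gamma,\qquad \Gamma=N^{-1}\sum_iw_i\mathbf s_i\mathbf s_i^{\mathsf T},\qquad \boldsymbol\gamma=N^{-1}\sum_iw_i\mathbf s_it_i. \tag{6}$$

The weights $w_i$, specified in Sec. II, lie between two positive constants. If the chosen mass-ratio dependence is correct, then $\mathbf c_*=\mathbf c$. If a common $P(x)$ is assumed wrongly, $c_*$ is a positively weighted average of the stars' true coefficients, so it stays within their range.

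The estimator has three steps.

1. *Remove the source parameters algebraically.* Given the normalized amplitude, $t$ and $\mathbf s$ are rational functions of finitely many expansion coefficients of the phase. The weights clear the denominators. As a result, $\Gamma$ and $\boldsymbol\gamma$ are built from Taylor coefficients, at zero frequency, of catalog averages of polynomials in $H$, $\bar H$ and their derivatives. The degree of these polynomials does not grow with $N$.
2. *Remove the noise bias.* We estimate these averages on the band from $O(\ln N)$ linear filters per event, subtracting the Gaussian noise contribution exactly.
3. *Continue to zero frequency.* We continue the averages analytically, in all their frequency arguments at once, and solve Eq. (6).

Several ingredients are known. Averaging ${\rm Im}(\bar HH')$ over many signals is the idea of phase-gradient autofocus [11]. The noise subtraction is that of adjusted least squares [12]. Power laws for noisy analytic continuation are studied in Refs. [13]. Our contributions are the algebraic reduction, and the proof that the nonlinear problem has the same exponent as the continuation of a single function.

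**Results.—** Let $\omega\in(0,1)$ be the value at $z=0$ of the harmonic function on $U\setminus E$ that equals 1 on $E$ and 0 on $\partial U$. The symbol $\lesssim$ hides constants that depend on the assumptions and on the stated fixed choices, but not on $N$ or on the catalog.

**Theorem 1.** *Assume (A1)–(A4) and Eq. (5). For every $\varepsilon>0$ there is an estimator with*

$$\mathbb E\,|\hat{\mathbf c}-\mathbf c_*|^2\lesssim N^{-\omega+\varepsilon}. \tag{7}$$

The error therefore has no floor at any fixed SNR. No pseudo-PN order has to be chosen, and only the number of filters grows with $N$. The theorem also recovers the whole tidal function.

**Corollary.** *Suppose that all stars share a function $T(v,X)$, and that each $T_k(X)$, $k\ge6$, lies in a known finite span of polynomials for which Eq. (5) holds. Then there is an estimator of $P$ whose error tends to zero in probability, uniformly in $X$ and in $0\le v\le z_+$.*

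The next result shows that the exponent cannot be improved. For $0<\mu_0\le1$, define $\omega_0<1$ like $\omega$, with $E$ replaced by $[\mu_0z_-,z_+]$.

**Theorem 2.** *Suppose that the 7.5PN polynomial is bounded by $B_0/2$ on $U$. Take any sequence of catalogs with $\mu_i\ge\mu_0$ in which $T$ is this polynomial, and let $\varepsilon>0$. For large $N$ there are two admissible alternatives, each with a data distribution at vanishing total-variation distance from the original one:*

1. *In the first, all source parameters are unchanged, and $\mathbf c$ differs by at least $N^{-\omega_0/2-\varepsilon}$.*
2. *In the second, every $\Lambda$ is multiplied by a common factor of at least $1+N^{-\omega_0/2-\varepsilon}$. On the band, $P$ changes by the reciprocal factor to leading order. Here we assume that each $\lambda$ is at most half its upper limit.*

Setting all masses to $M_+$ preserves Eq. (5) and gives $\omega_0=\omega$. Theorems 1 and 2 thus determine the minimax rate:

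$$\inf_{\hat{\mathbf c}}\ \sup_{\text{catalogs},\,T}\ \big(\mathbb E|\hat{\mathbf c}-\mathbf c_*|^2\big)^{1/2}=N^{-\omega/2+o(1)}. \tag{8}$$

The lower bound holds even when all source parameters are given. Ignorance of the masses, spins, EOS and population therefore costs nothing in the exponent.

As an illustration, take $E=[0.06,0.35]$, which is about 5 Hz to 1 kHz for $M_+=2.7M_\odot$, and let $U$ be the disc $|v|<1/2$. Then $0.56<\omega<0.59$ (Sec. III), and the rate is about $N^{-0.29}$. Asymptotically, halving the error takes about eleven times as many events, rather than four.

Theorem 2 also bears on fixed-order fits. A band for $P(x)$ that narrows as $N^{-1/2}$ is eventually too narrow to contain both alternatives in part 2. Its coverage is then at most $1/2+o(1)$ for one of them. Such narrowing is justified only by extra knowledge, such as an exact truncation order. With that knowledge it can be achieved without a population model.

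**Theorem 3.** *In the setting of Theorem 1, suppose that $T_A$ and $T_B$ are polynomials of known degree.*

1. *If $|\alpha|$ is bounded away from zero on $E$, there is an estimator with $\mathbb E|\hat{\mathbf c}-\mathbf c_*|^2\lesssim(\ln N)^{O(1)}/N$.*
2. *If $\ln\alpha$ is also a polynomial of known degree with bounded coefficients, then $\Gamma$ and $\boldsymbol\gamma$ have exactly unbiased closed-form estimators, and $\mathbb E|\hat{\mathbf c}-\mathbf c_*|^2\lesssim1/N$. When $t=\mathbf s\cdot\mathbf c$ for all events, $\hat{\mathbf c}$ is asymptotically normal with a consistently estimable covariance. This holds jointly over the orders $k$.*

Degree eight gives the 9PN form of $P(x)$. Part 2 then yields confidence bands with asymptotically correct coverage at any fixed SNR.

**Outlook.—** We have shown that tidal coefficients can be calibrated on observations without truncating the phase or modeling the population, and we have found the optimal exponent. This replaces the numerical evidence for convergence in Ref. [5] by a proof, for an estimator that has no bias floor.

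The results are statements about rates. We have not optimized or evaluated the constants, which may be large, and we do not claim a narrower band than Ref. [5] at $N=100$. For an untruncated phase, we obtain a rate for each coefficient but only consistency for the whole function.

Like Ref. [5], we use a tidal ansatz without logarithms, although dynamical tides produce one at 8PN [14]. We also neglect higher modes, precession, the Earth's rotation and selection on in-band noise. Including these effects and optimizing the weights are the next steps toward an analysis of real data.

# Supplementary Material

## I. Elimination of the source parameters

Let $D=z\,d/dz$, and define

$$Q(n)=n(n-1)(n-3)^2(n-4),\qquad \Phi=z^5Q(D)\Psi .$$

We have $Q(D)(z^n\ln z)=Q(n)z^n\ln z+Q'(n)z^n$ and $Q(D)(z^3\ln^2z)=Q''(3)z^3$. The operator therefore removes every logarithm in Eq. (2). By convexity, $\mu U\subset U$, so $\Phi=\sum_k\Phi_kz^k$ is holomorphic on $U$. By Cauchy's estimates it is uniformly bounded on $rU$ for each $r<1$.

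Let $A_k$ be the coefficient of $z^{k-5}$ in $\Psi$, and let $\ell_0$ and $\ell_1$ be those of $\ln z$ and $z\ln z$. Then

$$\Phi_k=Q(k-5)A_k\quad(k=0,2,3\text{ or }k\ge10),\qquad \Phi_5=36\ell_0,\qquad \Phi_6=-12\ell_1,$$

and none of these factors vanishes.

Consider a finite list of bounded real functions of the signal. We call a quantity *regular* in this list if it is a ratio of two polynomials in the list, with a denominator bounded away from zero over all admissible signals. Sums and products of regular quantities are regular. So is the reciprocal of a regular quantity that is bounded away from zero.

**Lemma 1.** *The quantities $t$ and $s_j$ are regular in $\Phi_0,\dots,\Phi_{k+10}$.*

*Proof. Masses.* From $\psi_2=3715/756+55\eta/9$ and $\psi_{6l}=-6848/21$ [10],

$$A_0=\frac{3}{128\eta\mu^5},\qquad A_2=\tilde A\mu^2+\frac{\xi}{\mu^3},\qquad \ell_1=-\frac{6848}{21}A_0\mu^6,$$

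where $\tilde A=(3715/756)A_0$ and $\xi=55/384$. Thus $Y=\mu^6$ is regular. Cubing $A_2\mu^3-\xi=\tilde A\mu^5$ and collecting terms gives

$$\mu^3\big(A_2^3Y+3A_2\xi^2-\tilde A^3Y^2\big)=3A_2^2\xi Y+\xi^3 .$$

Since $\mu\le1$, the bracket is at least $\xi^3$. Hence $\mu^3$ is regular. So, in turn, are $\mu^2=(A_2-\xi/\mu^3)/\tilde A$, $\mu=\mu^3/\mu^2$ and $\eta=3/(128A_0\mu^5)$.

*Spins.* The coefficients $\psi_3=A_3/(A_0\mu^3)$ and $\psi_{5l}=\ell_0/(A_0\mu^5)$ are now regular. They equal $4\beta_{\rm SO}-16\pi$ and $3(38645\pi/756-65\pi\eta/9-\gamma_{\rm SO})$, where [15]

$$\beta_{\rm SO}=\tfrac{113}{12}S_1+\tfrac{25}{4}\eta S_2,\qquad \gamma_{\rm SO}=\big(\tfrac{732985}{2268}+\tfrac{140}{9}\eta\big)S_1+\eta\big(\tfrac{13915}{84}-\tfrac{10}{3}\eta\big)S_2 .$$

The determinant of this linear system is approximately $-\eta(460+129\eta)$, which does not vanish for $\eta\ge2/9$. So $S_1$ and $S_2$ are regular, and by (A1) so is every $\psi_k$ with $k\ge10$.

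*Tides.* Put $t_k=\lambda_AT_{A,k}+\lambda_BT_{B,k}$. It is regular, because

$$A_{k+10}=A_0\mu^{k+10}\psi_{k+10}-\mu^{k+5}t_k .$$

Let $\sigma_j=\lambda_AX_A^j+\lambda_BX_B^j$. Both mass fractions satisfy $X^2=X-\eta$, so $\sigma_{j+2}=\sigma_{j+1}-\eta\sigma_j$. The PN coefficients are [2]

$$T_0=12-11X,\qquad T_2=\tfrac{5}{672}(3179-919X-2286X^2+260X^3).$$

The recursion then gives

$$t_0=12\sigma_0-11\sigma_1,\qquad \tfrac{672}{5}t_2=(3179+2026\eta)\sigma_0-(2945+260\eta)\sigma_1 .$$

The determinant is $19166\eta-371$, which is positive for $\eta\ge2/9$, including equal masses. Hence $\sigma_0$ and $\sigma_1$ are regular. By the recursion, so are all $\sigma_j$, and therefore all $s_j$. ∎

## II. Construction of the estimator

### Averages on the band

On $E$, define $\mathcal A=|H|^2=|C|^2\alpha^2$ and $W={\rm Im}(\bar H\,DH)=\mathcal A\,D\Psi$. Set

$$F_0=\mathcal A^5,\qquad F_1=\mathcal A^5\Phi=z^5\mathcal A^5\,(D-1)(D-3)^2(D-4)\,\frac{W}{\mathcal A}.$$

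Four derivatives of $W/\mathcal A$ produce a denominator of at most $\mathcal A^5$. Both $F_0$ and $F_1$ are therefore polynomials of degree ten in $H$, $\bar H$ and their first five derivatives. They also extend holomorphically to $U$, as $|C|^{10}\alpha^{10}$ and $|C|^{10}\alpha^{10}\Phi$.

For fixed $m$ and $e\in\{0,1\}^m$, define the catalog average

$$\mathcal M_e(z_1,\dots,z_m)=\frac1N\sum_{i=1}^N\prod_{j=1}^mF_{e_j,i}(z_j).$$

To estimate it we use Wick ordering. Let $n$ be a centered real Gaussian vector with known covariance $\Sigma$, and let $G$ be a polynomial. Put

$$:\!G\!:\;=\exp\Big(-\tfrac12\sum_{a,b}\Sigma_{ab}\partial_a\partial_b\Big)G .$$

Averaging over $n$ acts on polynomials as the inverse exponential, so

$$\mathbb E:\!G\!:(y+n)=G(y). \tag{S1}$$

**Lemma 2.** *There is an estimator with $\mathbb E\sup_{E^m}|\hat{\mathcal M}_e-\mathcal M_e|^2\lesssim(\ln N)^{O(1)}/N$.*

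*Proof.* Let $p_j$ be the orthonormal Legendre polynomials on $E$, and let $y_j=\int_Ep_jH\,dz$. Applying the same filters to the data gives $\hat y_j=y_j+n_j$. The noise $n_j$ is Gaussian with known covariance, and by (A4) its variance is bounded uniformly in $j$.

The function $H$ is holomorphic and uniformly bounded on a fixed ellipse around $E$, so the $y_j$ decay geometrically. Also $\sup_E|p_j^{(l)}|\lesssim(j+1)^{2l+1/2}$. Hence, for some $\varrho>1$, the sum $H_J=\sum_{j\le J}y_jp_j$ approximates $H$ and its first five derivatives on $E$ to within $O(\varrho^{-J})$. Choose $J=\lceil\ln N/\ln\varrho\rceil$. Replacing $H$ by $H_J$ then changes $\mathcal M_e$ by $O(1/N)$ on $E^m$.

After this replacement, each summand is a polynomial of degree $10m$ in the real and imaginary parts of the $y_j$. It has at most $(2J+2)^{10m}$ monomials, with coefficients bounded by $J^{O(1)}$ on $E^m$.

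Replace each monomial by its Wick-ordered version evaluated at $\hat y$. By Eq. (S1) this is unbiased. Its variance is bounded, because the degree is fixed and all means and covariances are bounded. Its average over $N$ independent events thus has root-mean-square error $O(N^{-1/2})$. Summing over the monomials proves the claim. ∎

### Continuation to zero frequency

Write $\omega(z;E,U)$ for the harmonic function on $U\setminus E$ that equals 1 on $E$ and 0 on $\partial U$. The two-constants theorem [16] states that a holomorphic function bounded by 1 on $U$, and by $\delta\le1$ on $E$, is bounded by $\delta^{\omega(z;E,U)}$ at $z$.

Applying this to one variable after another would give the exponent $\omega^m$. The next lemma avoids that loss.

**Lemma 3.** *For every $\omega_1<\omega$ there is an $r<1$ with the following property. Let $R$ be holomorphic on $(rU)^m$, with $|R|\le1$ there and $|R|\le\delta\le1$ on $E^m$. Then each fixed Taylor coefficient of $R$ at the origin is $O(\delta^{\omega_1})$.*

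*Proof.* For small $\tau>0$, let $E_\tau=[z_-/(1-\tau),z_+]$. The harmonic measure $\omega(z;E_\tau,rU)=\omega(z/r;E_\tau/r,U)$ is continuous in the point and in the endpoints of the interval. We can therefore choose $r$ near 1 and $\tau$ near 0 such that it is at least $\omega_1$ on the circle $|z|=\tau$.

For $\theta\in[1-\tau,1]^m$, set $R_\theta(z)=R(\theta_1z,\dots,\theta_mz)$. By convexity, $R_\theta$ is holomorphic on $rU$. It is bounded by 1 there and by $\delta$ on $E_\tau$. Hence $|R_\theta|\le\delta^{\omega_1}$ on $|z|=\tau$, and its $n$th Taylor coefficient is at most $\tau^{-n}\delta^{\omega_1}$.

That coefficient equals $\sum_{|\kappa|=n}R_\kappa\theta^\kappa$, where $R_\kappa$ are the Taylor coefficients of $R$. On polynomials of degree at most $n$, the supremum over the cube $[1-\tau,1]^m$ is a norm. It is equivalent to the largest absolute coefficient, because the space has finite dimension. Thus $|R_\kappa|\lesssim\delta^{\omega_1}$. ∎

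### Proof of Theorem 1

Since $\Phi=F_1/F_0$ and $F_0(0)=|C|^{10}$ is bounded away from zero, each $\Phi_k$ is regular in finitely many Taylor coefficients of $F_0$ and $F_1$. By Lemma 1 we can write

$$t=\tilde t/\Delta,\qquad \mathbf s=\tilde{\mathbf s}/\Delta,$$

where $\tilde t,\tilde{\mathbf s},\Delta$ are polynomials in these coefficients and $|\Delta|$ is bounded away from zero. We choose the weight $w=\Delta^2$. Then $w\,\mathbf s\mathbf s^{\mathsf T}=\tilde{\mathbf s}\tilde{\mathbf s}^{\mathsf T}$ and $w\,\mathbf st=\tilde{\mathbf s}\tilde t$ are polynomials.

The catalog average of any monomial of degree $m$ in these coefficients is a Taylor coefficient of some $\mathcal M_e$. So $\Gamma$ and $\boldsymbol\gamma$ are fixed linear combinations of finitely many Taylor coefficients of finitely many $\mathcal M_e$, up to known constants.

Fix $\omega_1\in(0,\omega)$ with $\omega_1>\omega-\varepsilon$, and take $r$ from Lemma 3. Each $\mathcal M_e$ is bounded on $(rU)^m$ by a known constant $B_m$. Among holomorphic functions with this bound, choose $\tilde{\mathcal M}_e$ closest to $\hat{\mathcal M}_e$ in the supremum norm on $E^m$, to within $1/N$. The true function is a candidate, so

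$$\|\tilde{\mathcal M}_e-\mathcal M_e\|_{E^m}\le2\|\hat{\mathcal M}_e-\mathcal M_e\|_{E^m}+1/N .$$

Apply Lemma 3 to $(\tilde{\mathcal M}_e-\mathcal M_e)/(2B_m)$. Lemma 2 and Jensen's inequality then show that each required Taylor coefficient has mean-square error

$$\lesssim\big[(\ln N)^{O(1)}/N\big]^{\omega_1}\lesssim N^{-\omega+\varepsilon}.$$

The real parts of these coefficients give $\hat\Gamma$ and $\hat{\boldsymbol\gamma}$ with the same error bound.

By Eq. (5), $\Gamma\succeq\Gamma_0\mathbb 1$ for a known $\Gamma_0>0$, and $\mathbf c_*$ lies in a known ball. Define $\hat{\mathbf c}$ as the projection of $\hat\Gamma^{-1}\hat{\boldsymbol\gamma}$ onto this ball, or as zero if $\hat\Gamma$ is singular. Then

$$|\hat{\mathbf c}-\mathbf c_*|\lesssim\|\hat\Gamma-\Gamma\|+|\hat{\boldsymbol\gamma}-\boldsymbol\gamma| . \tag{S2}$$

If $\|\hat\Gamma-\Gamma\|\le\Gamma_0/2$, this follows from $\|\hat\Gamma^{-1}\|\le2/\Gamma_0$. Otherwise it follows because the left side is bounded. This proves Eq. (7). ∎

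### Proof of the Corollary

On sequences of Taylor coefficients use the metric

$$\rho(T,T')=\sum_k2^{-k}\min(1,|T_k-T'_k|).$$

Let $\check T$ be the sequence made of the known PN coefficients for $k\le5$ and the estimates of Theorem 1 for $k\ge6$. By dominated convergence, $\mathbb E\sup_X\rho(\check T,T)\to0$.

For each $X$, choose the function $\hat T$ satisfying (A2) that is closest to $\check T$. Then $\rho(\hat T,T)\le2\rho(\check T,T)$.

By Montel's theorem, the holomorphic functions bounded by $B_0$ form a compact set under locally uniform convergence. On this set $\rho$ is continuous, and it separates points by the identity theorem. A small $\rho$ therefore implies a uniformly small difference on $[0,z_+]$. Dividing by $12-11X$ gives the claim for $P$. ∎

## III. Optimality of the rate

### Proof of Theorem 2

Every event is observed at velocities in $E_0=[\mu_0z_-,z_+]$. We first construct bounded functions that are very small on $E_0$ and much larger at the origin.

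Let $\mathfrak g$ be the Green function of $U$. We use two standard facts [17].

- There are a probability measure $\nu$ on $E_0$ and a constant $V>0$ such that $\int\mathfrak g(v,\zeta)\,d\nu(\zeta)=V\omega(v;E_0,U)$. This potential equals $V$ on $E_0$.
- If probability measures $\nu_n$ on $E_0$ converge weakly to $\nu$, and $v_n\to v$ in $U$, then $\liminf\int\mathfrak g(v_n,\zeta)\,d\nu_n\ge\int\mathfrak g(v,\zeta)\,d\nu$. This is the principle of descent.

For each $n$ choose points $\zeta_1,\dots,\zeta_n\in E_0$ whose normalized counting measures converge to $\nu$. Let $\varphi$ map $U$ conformally onto the unit disc, with $\varphi(0)=0$ and $\varphi'(0)>0$. By symmetry, $\varphi$ is real on the real axis. Define

$$\beta_n(v)=\prod_{j=1}^n\frac{\varphi(v)-\varphi(\zeta_j)}{1-\varphi(\zeta_j)\varphi(v)} .$$

This function is real on the real axis, and $|\beta_n(v)|=\exp[-\sum_j\mathfrak g(v,\zeta_j)]\le1$. The two facts above, with the compactness of $E_0$ and the continuity of $\mathfrak g(0,\cdot)$ on it, give

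$$\max_{E_0}|\beta_n|\le e^{-n[V-o(1)]},\qquad|\beta_n(0)|=e^{-n[V\omega_0+o(1)]}.$$

Take $n=\lceil(1+\varepsilon)\ln N/(2V)\rceil$. For large $N$,

$$\max_{E_0}|\beta_n|\le N^{-1/2-\varepsilon/4},\qquad|\beta_n(0)|\ge N^{-\omega_0/2-3\varepsilon/4}. \tag{S3}$$

Suppose that every phase changes by $O(\max_{E_0}|\beta_n|)$ on the band. The squared noise-weighted distance between the two catalogs is then $O(N^{-\varepsilon/2})$. For Gaussian noise, this makes the total-variation distance tend to zero. It remains to exhibit two such changes.

*Part 1.* Take

$$T'=T+\delta\,g_1(X)\,v^k\beta_n(v),$$

with a constant $\delta>0$ small enough that $|T'|\le B_0$. Since $k\ge6$, assumption (A2) holds. The coefficient $c_1$ changes by $\delta\beta_n(0)$, and Eq. (S3) gives the claim.

*Part 2.* Let $q_n$ be $\beta_n$ times the degree-five Taylor polynomial of $\beta_n(0)/\beta_n(v)$. Then $q_n(v)=\beta_n(0)+O(v^6)$.

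The zeros of $\beta_n$ stay away from the origin, so $\beta_n'/\beta_n=O(n)$ on a fixed disc around it. The coefficients of the Taylor polynomial are therefore $O(n^5)$. Put $\delta_n=n^{-6}\,{\rm sign}\,\beta_n(0)$ and

$$T'=T\,\frac{1+\delta_nq_n(v)}{1+\delta_nq_n(0)},\qquad\lambda'=\lambda\,[1+\delta_nq_n(0)].$$

We have $T'=T+O(v^6)$, and $\delta_nq_n=O(1/n)$ on $U$. The alternative is thus admissible for large $n$.

The phase changes through $\lambda'T'-\lambda T=\lambda T\delta_nq_n$, which is $O(\max_{E_0}|\beta_n|)$ on the band. Every $\Lambda$ is multiplied by

$$1+n^{-6}|\beta_n(0)|\ge1+N^{-\omega_0/2-\varepsilon}.$$

Finally, $\max_{E_0}|q_n|=o(|q_n(0)|)$ because $\omega_0<1$. This gives the statement about $P$. ∎

No set shorter than the separation contains both values of $\mathbf c$. For any such confidence set, the two coverage probabilities therefore sum to at most $1+o(1)$. Applying this to a ball around any estimator gives the lower bound in Eq. (8).

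### The illustrative exponent

After rescaling, $U$ is the unit disc and $E=[0.12,0.7]$. A real Möbius map of the disc sends $E$ to $[-a,a]$, with $a\approx0.357$, and sends the origin to $-z_0$, with $z_0\approx0.457$.

The Green function of $\mathbb C\setminus[-a,a]$ with pole at infinity equals ${\rm arccosh}(z_0/a)\approx0.734$ at $-z_0$. On the unit circle it lies between ${\rm arccosh}(1/a)\approx1.690$ and ${\rm arcsinh}(1/a)\approx1.754$. By the maximum principle, $1-\omega$ lies between the two corresponding ratios. Hence $0.56<\omega<0.59$.

## IV. Tidal phase of finite order

### Proof of Theorem 3, part 1

The function $\Phi$ is now a polynomial of known degree. Its coefficients are linear in its values at finitely many fixed nodes $z_j\in E$. Each value $\Phi(z_j)=F_1(z_j)/F_0(z_j)$ has a denominator bounded away from zero.

By Lemma 1, $t$ and $\mathbf s$ are regular in the values of $F_0$ and $F_1$ at the nodes. Taking $w$ to be the squared common denominator makes $\Gamma$ and $\boldsymbol\gamma$ linear combinations of values of the $\mathcal M_e$ on the band. No continuation is needed, and Lemma 2 with Eq. (S2) gives the claim. ∎

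### Proof of Theorem 3, part 2

Absorbing the constant phase in $C$, we can write $H=C\exp(\sum_la_l\phi_l)$. The $\phi_l$ are finitely many known real functions, namely the nonconstant powers and the logarithmic terms. The $a_l$ are complex, and the $D\phi_l$ are linearly independent.

We use the weak form of $DH=\sum_la_l(D\phi_l)H$, as is done for audio chirps in Ref. [18]. With $\chi(z)=(z-z_-)(z_+-z)$ and $j\le J$, define

$$Z_{jl}=\int_E\chi p_j\,(D\phi_l)\,H\,dz,\qquad b_j=-\int_E(z\chi p_j)'\,H\,dz .$$

These are linear filter outputs, and integration by parts gives $\mathbf b=Z\mathbf a$ exactly.

As $J\to\infty$, the matrix $Z^\dagger Z$ increases to the Gram matrix of the functions $\chi H\,D\phi_l$, which is positive definite. The open parameter sets on which $Z^\dagger Z$ is positive definite thus increase with $J$ and cover the compact parameter range. So one finite $J$, independent of $N$, works for all signals, and

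$$\mathbf a=\frac{{\rm adj}(Z^\dagger Z)\,Z^\dagger\mathbf b}{\det(Z^\dagger Z)} .$$

Let $y$ be the real vector of filter outputs. The $\Phi_k$ are linear in ${\rm Im}\,\mathbf a$, so they are regular in $y$. Lemma 1 gives $t=\tilde t/\Delta$ and $\mathbf s=\tilde{\mathbf s}/\Delta$, with polynomials in $y$. With $w=\Delta^2$, define

$$\hat\Gamma=\frac1N\sum_i:\!\tilde{\mathbf s}\tilde{\mathbf s}^{\mathsf T}\!:(\hat y_i),\qquad\hat{\boldsymbol\gamma}=\frac1N\sum_i:\!\tilde{\mathbf s}\,\tilde t\!:(\hat y_i).$$

By Eq. (S1) these are exactly unbiased, and their variances are $O(1/N)$. Equation (S2) gives the stated rate.

Now suppose that $t=\mathbf s\cdot\mathbf c$ for all events. Before projection onto a ball containing $\mathbf c$ in its interior,

$$\hat{\mathbf c}-\mathbf c=\hat\Gamma^{-1}\frac1N\sum_i\mathbf u_i,\qquad\mathbf u_i=\;:\!\tilde{\mathbf s}\,(\tilde t-\tilde{\mathbf s}\cdot\mathbf c)\!:(\hat y_i).$$

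The $\mathbf u_i$ are independent, have mean exactly zero, and have bounded moments of every fixed order.

To see that their covariance does not degenerate, fix a vector $\mathbf e$ and put $G=(\mathbf e\cdot\tilde{\mathbf s})(\tilde t-\tilde{\mathbf s}\cdot\mathbf c)$. Orthogonality of the Hermite components gives

$${\rm Var}(\mathbf e\cdot\mathbf u)\ge\nabla G^{\mathsf T}\Sigma\,\nabla G .$$

Varying $t$ alone moves the signal in the direction $-iv^{k+5}h$, whose noise-weighted norm is bounded. Along this direction $dG/dt=\Delta^2\,\mathbf e\cdot\mathbf s$. The Cauchy–Schwarz inequality therefore gives $\nabla G^{\mathsf T}\Sigma\nabla G\gtrsim(\mathbf e\cdot\mathbf s)^2$. By Eq. (5), the average covariance of the $\mathbf u_i$ is bounded below.

Lyapunov's central limit theorem now applies. Let $\hat{\mathbf u}_i$ be $\mathbf u_i$ evaluated at $\hat{\mathbf c}$. By the law of large numbers, the covariance of $\hat{\mathbf c}$ is consistently estimated by

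$$\hat\Gamma^{-1}\Big(N^{-2}\sum_i\hat{\mathbf u}_i\hat{\mathbf u}_i^{\mathsf T}\Big)\hat\Gamma^{-1}.$$

Varying $t_k$ for one order $k\ge6$ changes neither the regressors nor the residuals of the other orders. The same argument therefore applies to all orders jointly. ∎
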